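\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Overcomplete sets and large duals]{Overcomplete sets in some Banach spaces with large duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set in a Banach space $\X$ is overcomplete if its cardinality is the density of $\X$ and all its subsets of that cardinality are linearly dense. Koszmider asked whether a space with such a set must have a dual of density at most the continuum, at least under the continuum hypothesis. We show that the continuum hypothesis gives a counterexample: the space of continuous functions on the lexicographically ordered $\{0,1\}^{\omega_1}$, whose dual has density $2^{\omega_1}$. Without the continuum hypothesis the problem is undecidable.

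We also prove in ZFC that an overcomplete set of singular cardinality $\lambda$ can exist only if $\lambda<2^{\cf(\lambda)}$. Hence there is no absolute example of singular density, which settles the ZFC part of another question of Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def-over}
A subset $\Y$ of an infinite dimensional Banach space $\X$ is overcomplete if $|\Y|=\dens(\X)$ and every $\Y'\subseteq\Y$ with $|\Y'|=|\Y|$ is linearly dense in $\X$.
\end{definition}

Klee found such sets in all separable Banach spaces (\cite{klee}). The nonseparable theory was started by Russo and Somaglia (\cite{rs}). They proved that under the continuum hypothesis (CH) there is an overcomplete set in $\X$ whenever $\dens(\X)=\dens(\X^*)=\omega_1$, and that there is none if the cofinality of $\dens(\X)$ exceeds the continuum $\cc$. Koszmider showed in ZFC that $C([0,\omega_1])$ and all weakly Lindel\"of determined spaces of density $\omega_1$ admit overcomplete sets, while spaces of density $\omega_1$ containing $\ell_1(\omega_1)$ do not (\cite{pk}). G{\l}odkowski and Koszmider showed that consistently every nonseparable Banach space is a union of $\omega_1$ hyperplanes, which excludes all densities of cofinality above $\omega_1$ (\cite{gk}).

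All the positive results just listed concern spaces with at most $\cc$ functionals. This is essential for the argument of \cite{rs}, which lists the hyperplanes in type $\omega_1$ and avoids them one after another. Question 43 of \cite{pk} asks whether the restriction is necessary. It has two parts. Does CH imply that a space whose dual has density above $\omega_1$ has no overcomplete set? Is it true that a space whose dual has density above $\cc$ has no overcomplete set? Our main result answers both.

\begin{theorem}\label{main} $ $
\begin{enumerate}
\item CH implies that there is a Banach space $\X$ of density $\omega_1$ which admits an overcomplete set and satisfies $\dens(\X^*)=2^{\omega_1}>\cc$.
\item It is consistent that every Banach space $\X$ which admits an overcomplete set satisfies $\dens(\X)\leq\omega_1$ and $\dens(\X^*)\leq\cc$.
\end{enumerate}
So the first part of the question has a negative answer and the second is undecidable in ZFC.
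\end{theorem}
\begin{proof}
For (1) use Proposition \ref{binary}. For (2) use Proposition \ref{cohen}.
\end{proof}

The example is a space of continuous functions on a compact line, that is, on a linear order which is compact in its order topology. We cannot list its functionals in type $\omega_1$. Instead we divide them into $\omega_1$ classes so that, within one class, each vector of a fixed linearly dense set takes only finitely many values. A single lacunary series then avoids the kernels of all the relevant functionals from countably many classes. This works for every zero-dimensional compact line of weight $\omega_1$, and it can fail for connected ones.

\begin{theorem}\label{main-lines}
Order $L=\{0,1\}^{\omega_1}$ and $M=[0,1]^{\omega_1}$ lexicographically.
\begin{enumerate}
\item CH implies that $C(K)$ admits an overcomplete set for every zero-dimensional compact line $K$ of weight $\omega_1$.
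\item $C(L)$ admits an overcomplete set if and only if CH holds.
\item CH implies that $C(M)$ has density $\omega_1$ and admits no overcomplete set, although it embeds isometrically into a space of density $\omega_1$ which admits one.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) use Proposition \ref{chains}. For (2) use Proposition \ref{binary}. For (3) use Proposition \ref{subspace}.
\end{proof}

The results of \cite{rs,gk} quoted above say nothing about singular densities of small cofinality. Question 42 of \cite{pk} asks whether a space of singular density can admit an overcomplete set, in ZFC or consistently. The following bounds are needed for Theorem \ref{main} (2) and show that there is no example in ZFC. We do not decide whether there is a consistent one.

\begin{theorem}\label{main-size}
Suppose that a Banach space of density $\lambda$ admits an overcomplete set.
\begin{enumerate}
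\item If $\lambda$ is singular, then $\lambda<2^{\cf(\lambda)}$.
\item If $\lambda>\cc$, then $\cf(\lambda)=\omega_1$ and $\lambda<2^{\omega_1}$.
\end{enumerate}
In particular, the generalized continuum hypothesis implies that $\lambda\leq\omega_1$.
\end{theorem}
\begin{proof}
For (1) use Proposition \ref{singular}. For (2) use Proposition \ref{above}. The last assertion follows from (2).
\end{proof}

Section 2 collects the preliminaries. Section 3 contains the construction of overcomplete sets, and Section 4 treats the lines $L$ and $M$. The bounds on the density are proved in Section 5. We close with some questions in Section 6.

All Banach spaces are real and infinite dimensional. The closed unit ball of $\X$ is $B_\X$, and $B_{\X^*}$ carries the weak$^*$ topology. A hyperplane is the kernel of a nonzero element of $\X^*$. We write $\one_A$ for the characteristic function of $A$ and $\delta_b$ for the evaluation at $b$. We let $\N=\{0,1,2,\dots\}$.

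\section{Hyperplanes, vanishing sequences and chains}

By the Hahn--Banach theorem, a set $\Y\subseteq\X$ of cardinality $\dens(\X)$ is overcomplete exactly when $|\Y\cap H|<|\Y|$ for every hyperplane $H$. We use this without further mention.

\begin{definition}
Let $\kappa$ be an uncountable regular cardinal. A sequence $(f_\alpha)_{\alpha<\kappa}$ of nonzero elements of $\X^*$ is a vanishing $\kappa$-sequence if for every $x\in\X$ we have $f_\alpha(x)=0$ for all sufficiently large $\alpha<\kappa$.
\end{definition}

The counting arguments in the next lemma come from \cite{rs,pk,gk}.

\begin{lemma}\label{counting}
Suppose that $\X$ admits an overcomplete set and $\lambda=\dens(\X)$.
\begin{enumerate}
\item $\cf(\lambda)\leq\cc$.
\item If $\kappa<\lambda$ and there is a vanishing $\kappa$-sequence in $\X^*$, then $\cf(\lambda)=\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Y$ be overcomplete. If $f,g\in\X^*$ are linearly independent, then the kernels of their nontrivial linear combinations cover $\X$. So $\Y$ is a union of $\cc$ sets of cardinality less than $\lambda$, which gives (1).

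For (2) let $(f_\alpha)_{\alpha<\kappa}$ be vanishing and put
$$\Y_\alpha=\{y\in\Y: f_\beta(y)=0\ \hbox{for all}\ \beta\geq\alpha\}.$$
These sets increase, cover $\Y$ and have cardinality less than $\lambda$. As $\kappa<\lambda$, their cardinalities form a nondecreasing $\kappa$-sequence cofinal in $\lambda$. Hence $\cf(\lambda)=\kappa$.
\end{proof}

A sequence $(p_\xi)_{\xi<\omega_1}$ in a topological space is free if for each $\xi<\omega_1$ the sets $\{p_\eta:\eta<\xi\}$ and $\{p_\eta:\eta\geq\xi\}$ have disjoint closures. A compact space $K$ has a small diagonal if every uncountable subset of $K^2$ disjoint from the diagonal has an uncountable subset whose closure is disjoint from the diagonal. In Section 5 we use two known facts about compact Hausdorff spaces.

\begin{proposition}[\cite{js}]\label{free}
A compact space which contains a free sequence of length $\omega_1$ contains a convergent free sequence of length $\omega_1$.
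\end{proposition}

\begin{proposition}[see \cite{dp}]\label{diagonal}
In any model obtained by adding Cohen reals to a model of CH, every compact space with a small diagonal is metrizable.
\end{proposition}

\begin{definition}
If $\A$ is an algebra of subsets of a set $\Omega$, then $\X_\A$ denotes the closed linear span of $\{\one_A:A\in\A\}$ in $\ell_\infty(\Omega)$. A chain is a family of sets linearly ordered by inclusion.
\end{definition}

For infinite $\A$ the density of $\X_\A$ is $|\A|$. Each $f\in\X_\A^*$ defines a finitely additive measure $\mu(A)=f(\one_A)$ on $\A$. Its variation $|\mu|$ is finite and finitely additive, and
$$|\mu(A)-\mu(B)|\leq|\mu|(A\triangle B)\qquad\hbox{for } A,B\in\A.$$
If $K$ is a zero-dimensional compact line and $\A$ is its algebra of clopen sets, then $C(K)=\X_\A$, the weight of an infinite $K$ is $|\A|$, and $\A$ is generated by the chain of clopen initial segments.

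\section{Overcomplete sets in spaces generated by chains}

The use of series along enumerations of countable ordinals in the following lemma is in the spirit of \cite{klee,pk}. The case where all the sets $S_\xi(\gamma)$ are singletons recovers the CH result of \cite{rs}.

\begin{lemma}\label{criterion}
Let $\X$ have density $\omega_1$ and let $\{x_\gamma:\gamma<\omega_1\}\subseteq B_\X$ be linearly dense. Suppose that there are finite sets $S_\xi(\gamma)\subseteq\R$, for $\xi,\gamma<\omega_1$, such that for every $f\in B_{\X^*}$ there is $\xi<\omega_1$ with
$$f(x_\gamma)\in S_\xi(\gamma)\quad\hbox{for all}\ \gamma<\omega_1.\leqno(*)$$
Then $\X$ admits an overcomplete set.
\end{lemma}
\begin{proof}
Fix an infinite $\alpha<\omega_1$ and enumerate it as $\{\gamma_k:k\in\N\}$. Let $F$ be the countable subfield of $\R$ generated by the sets $S_\xi(\gamma)$ for $\xi,\gamma<\alpha$. We choose positive reals $\varepsilon_k$ and $\rho_k$ by recursion on $k$.

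Given $\varepsilon_j,\rho_j$ for $j<k$, take $\varepsilon_k>0$ outside the $F$-linear span of $\{\varepsilon_j:j<k\}$ such that
$$\varepsilon_k<2^{-k}\min\{1,\rho_0,\dots,\rho_{k-1}\}.$$
This is possible because the span is countable. The set
$$V_k=\Big(\bigcup_{i\leq k}\ \prod_{j\leq k}S_{\gamma_i}(\gamma_j)\Big)\setminus\{(0,\dots,0)\}$$
is a finite subset of $F^{k+1}$, and $\varepsilon_0,\dots,\varepsilon_k$ are linearly independent over $F$. So we can take $\rho_k>0$ with
$$\Big|\sum_{j\leq k}\varepsilon_jv_j\Big|\geq\rho_k\quad\hbox{for all}\ (v_0,\dots,v_k)\in V_k.$$
This completes the recursion. Note that $\sum_{j>k}\varepsilon_j<\rho_k$ for every $k$. Define
$$y_\alpha=\sum_{k\in\N}\varepsilon_kx_{\gamma_k}.$$

Now let $f\in B_{\X^*}$ be nonzero. Choose $\xi$ satisfying $(*)$ and $\gamma$ with $f(x_\gamma)\neq0$. Consider any infinite $\alpha>\max\{\xi,\gamma\}$, together with the objects constructed for it above. Take $k$ such that $\xi,\gamma\in\{\gamma_0,\dots,\gamma_k\}$. Then $(f(x_{\gamma_0}),\dots,f(x_{\gamma_k}))\in V_k$, and therefore
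$$|f(y_\alpha)|\geq\rho_k-\sum_{j>k}\varepsilon_j>0.$$

Thus each hyperplane contains $y_\alpha$ for only countably many $\alpha$. Every vector lies in some hyperplane, so the map $\alpha\mapsto y_\alpha$ is countable-to-one. Hence $\{y_\alpha:\omega\leq\alpha<\omega_1\}$ has cardinality $\omega_1$ and is overcomplete.
\end{proof}

\begin{proposition}\label{chains}
Assume CH. If $\A$ is an algebra of sets of cardinality $\omega_1$ generated by countably many chains, then $\X_\A$ admits an overcomplete set.
\end{proposition}
\begin{proof}
Let $\CC_n$, for $n\in\N$, be chains generating $\A$. We may assume that each of them contains $\emptyset$ and the underlying set $\Omega$. Let $\Gamma$ be the set of all finite sequences $\gamma=(A_0,\dots,A_n)$ with $A_j\in\CC_j$ for $j\leq n$, and put
$$x_\gamma=\one_{A_0\cap\dots\cap A_n}.$$
Then $|\Gamma|=\omega_1$. The linear span of these vectors is closed under products and contains $\one_A$ for every $A\in\bigcup_n\CC_n$. So it contains $\one_A$ for every $A\in\A$ and is dense in $\X_\A$. We verify the hypothesis of Lemma \ref{criterion}, with $\Gamma$ as the index set of the vectors.

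By a type we mean a pair $\tau=((\D_n)_{n\in\N},\nu)$, where each $\D_n\subseteq\CC_n$ is countable and contains $\emptyset$ and $\Omega$, and $\nu$ is a real function on the countable algebra generated by $\bigcup_n\D_n$. By CH there are $\omega_1$ types.

Fix a type $\tau$. For $n\in\N$ and $A\in\CC_n$ choose a nondecreasing sequence $(A^-(n,k))_{k\in\N}$ cofinal in $\{B\in\D_n:B\subseteq A\}$, and a nonincreasing sequence $(A^+(n,k))_{k\in\N}$ coinitial in $\{B\in\D_n:B\supseteq A\}$. For $\gamma=(A_0,\dots,A_n)\in\Gamma$ let $S_\tau(\gamma)$ consist of those limits
$$\lim_{k\to\infty}\nu\big(A_0^{s_0}(0,k)\cap\dots\cap A_n^{s_n}(n,k)\big),\qquad s_0,\dots,s_n\in\{-,+\},$$
which exist in $\R$. This set has at most $2^{n+1}$ elements.

Now take $f\in B_{\X_\A^*}$ and let $\mu$ be the corresponding measure. For each $n$ choose a countable $\D_n\subseteq\CC_n$ containing $\emptyset$ and $\Omega$ such that $\{|\mu|(B):B\in\D_n\}$ is dense in $\{|\mu|(A):A\in\CC_n\}$. Let $\nu$ be the restriction of $\mu$ to the algebra generated by $\bigcup_n\D_n$, and let $\tau$ be the resulting type.

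Suppose that $A\in\CC_n$. Every $B\in\D_n$ is comparable with $A$, so
$$|\mu|(A\triangle B)=\big||\mu|(A)-|\mu|(B)\big|.$$
The infimum of these numbers over $B\in\D_n$ is zero. It is therefore zero either over the sets $B\subseteq A$ or over the sets $B\supseteq A$. It follows that there is $s\in\{-,+\}$ with
$$\lim_{k\to\infty}|\mu|(A\triangle A^s(n,k))=0.$$

Given $\gamma=(A_0,\dots,A_n)$, choose such a sign $s_j$ for each $A_j$. Then
$$\Big|f(x_\gamma)-\nu\Big(\bigcap_{j\leq n}A_j^{s_j}(j,k)\Big)\Big|\leq\sum_{j\leq n}|\mu|\big(A_j\triangle A_j^{s_j}(j,k)\big),$$
and the right-hand side tends to zero with $k$. Thus $f(x_\gamma)\in S_\tau(\gamma)$ for all $\gamma\in\Gamma$, as required.
\end{proof}

\section{Two lexicographic powers}

The orders $L=\{0,1\}^{\omega_1}$ and $M=[0,1]^{\omega_1}$ are complete, so both are compact lines. If $t$ is a sequence of countable length, then $l_t$ and $r_t$ denote its extensions to length $\omega_1$ by zeros and by ones, respectively.

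\begin{proposition}\label{binary}
The space $C(L)$ has density $\cc$, and it admits an overcomplete set if and only if CH holds. Under CH its dual has density $2^{\omega_1}$.
\end{proposition}
\begin{proof}
For $t\in\{0,1\}^{<\omega_1}$ the points $a_t=r_{t^\frown0}$ and $b_t=l_{t^\frown1}$ are consecutive. If $a<b$ in $L$ and $t$ is their longest common initial segment, then $a\leq a_t<b_t\leq b$. Hence $L$ is zero-dimensional, and its nonempty proper clopen initial segments are exactly the sets $\{a\in L:a\leq a_t\}$. There are $|\{0,1\}^{<\omega_1}|=\cc$ of them, so $\dens(C(L))=\cc$.

Assume CH. Proposition \ref{chains} gives an overcomplete set in $C(L)$. The $2^{\omega_1}$ functionals $\delta_b$, for $b\in L$, are at mutual distance $2$. The dual has at most $\cc^{\omega_1}=2^{\omega_1}$ elements, so its density is $2^{\omega_1}$.

Now assume that $\cc>\omega_1$ and that $C(L)$ admits an overcomplete set. Put $f_t=\delta_{b_t}-\delta_{a_t}$. A locally constant function is annihilated by all but finitely many $f_t$, so every element of $C(L)$ is annihilated by all but countably many. This gives a vanishing $\kappa$-sequence for each uncountable regular $\kappa\leq\cc$. By Lemma \ref{counting} (2) with $\kappa=\omega_1$ we have $\cf(\cc)=\omega_1$, and so $\cc>\omega_2$. The same lemma with $\kappa=\omega_2$ gives $\cf(\cc)=\omega_2$, a contradiction.
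\end{proof}

The next proof uses the pressing down argument for trees (cf.\ \cite{todorcevic}), which we include. No additional hypothesis is needed here.

\begin{proposition}\label{connected}
Every linearly dense subset of $C(M)$ has an uncountable subset contained in a hyperplane.
\end{proposition}
\begin{proof}
Let $T=[0,1]^{<\omega_1}$, ordered by extension. For $t\in T$ let $I_t=[l_t,r_t]$ be the set of all extensions of $t$ in $M$, and put $\varphi_t=\frac12(\delta_{l_t}+\delta_{r_t})$. The line $M$ has no consecutive points, so each $I_t$ is connected. We need two observations.

First, if $t$ has limit length $\alpha$, then $l_{t|\beta}\to l_t$ and $r_{t|\beta}\to r_t$ as $\beta$ increases to $\alpha$. Indeed, a point below $l_t$ first differs from $l_t$ at some $\beta<\alpha$ and so lies below $l_{t|(\beta+1)}$. The argument for $r_t$ is symmetric.

Second, if $y\in C(M)$ and $b\in M$, then $y$ is constant on $I_{b|\beta}$ for some $\beta<\omega_1$. Indeed, these compact intervals decrease to $\{b\}$. The oscillations of $y$ on them form a nonincreasing $\omega_1$-sequence with infimum zero, and such a sequence is eventually zero.

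Let $\Y\subseteq C(M)$ be linearly dense. For each $t\in T$ of limit length choose $y_t\in\Y$ with $y_t(l_t)\neq y_t(r_t)$. By the first observation there is a proper initial segment $s(t)$ of $t$ such that
$$\varphi_{s(t)}(y_t)\ \hbox{lies between}\ y_t(l_t)\ \hbox{and}\ y_t(r_t).\leqno(**)$$

We claim that there are $s,u\in T$ such that every extension of $u$ has an extension $t$ of limit length with $s(t)=s$. Suppose not. Then for all $s,u\in T$ there is $u'\supseteq u$ such that no $t\supseteq u'$ of limit length has $s(t)=s$. Each $u$ has countably many initial segments, and $T$ is closed under countable increasing unions. So each $u$ has a proper extension $u^*$ such that no $t\supseteq u^*$ of limit length has $s(t)\subseteq u$. Put $v_0=\emptyset$, $v_{n+1}=v_n^*$ and $t=\bigcup_nv_n$. Then $t$ has limit length and $s(t)\subseteq v_n$ for some $n$, which contradicts $t\supseteq v_n^*$. This proves the claim.

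Fix such $s$ and $u$. We construct a strictly increasing sequence $(u_\xi)_{\xi<\omega_1}$ in $T$ and vectors $z_\xi\in\Y$. Start with $u_0=u$ and take unions at limit stages. Given $u_\xi$, choose $t\supseteq u_\xi$ of limit length with $s(t)=s$, and put $z_\xi=y_t$. By $(**)$ and the connectedness of $I_t$ there is $b\in I_t$ with $z_\xi(b)=\varphi_s(z_\xi)$. By the second observation there is an initial segment $u_{\xi+1}$ of $b$, properly extending $t$, such that $z_\xi$ is constant on $I_{u_{\xi+1}}$. Its value there is $\varphi_s(z_\xi)$.

Let $b^*=\bigcup_{\xi<\omega_1}u_\xi\in M$. The functional $\delta_{b^*}-\varphi_s$ is nonzero because $l_s\neq r_s$, and it annihilates every $z_\xi$. If $\xi<\eta$, then $z_\xi$ is constant on $I_{u_\eta}$ and $z_\eta$ is not. So the vectors $z_\xi$ are distinct.
\end{proof}

\begin{proposition}\label{subspace}
Assume CH. Then $C(M)$ has density $\omega_1$ and admits no overcomplete set, but it is a subspace of a Banach space of density $\omega_1$ which admits an overcomplete set.
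\end{proposition}
\begin{proof}
Let $\A$ be the algebra of subsets of $M$ generated by the chain of the sets $\{b\in M:b<l_t\}$, for $t\in[0,1]^{<\omega_1}$. Then $|\A|=\cc=\omega_1$, and $\X_\A$ admits an overcomplete set by Proposition \ref{chains}.

The points $l_t$ are dense in $M$. By compactness, for any $y\in C(M)$ and $\varepsilon>0$, finitely many of them divide $M$ into intervals on which $y$ has oscillation less than $\varepsilon$. Hence $C(M)\subseteq\X_\A$.

The intervals $I_t$ with $t$ of length one are pairwise disjoint and have nonempty interiors, so $C(M)$ is nonseparable. Its density is therefore $\omega_1$, and it has no overcomplete set by Proposition \ref{connected}.
\end{proof}

By the result of \cite{pk} quoted in the introduction, the space $\X_\A$ above does not contain $\ell_1(\omega_1)$, and so neither does $C(M)$. Thus under CH the spaces $C(L)$ and $C(M)$ have the same density, have duals of the same density and contain no copy of $\ell_1(\omega_1)$, yet only the first admits an overcomplete set.

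\section{The cardinality of an overcomplete set}

\begin{proposition}\label{singular}
If $\X$ admits an overcomplete set and $\lambda=\dens(\X)$ is singular, then $\lambda<2^{\cf(\lambda)}$.
\end{proposition}
\begin{proof}
Put $\kappa=\cf(\lambda)$. By K\"onig's theorem $\lambda\neq2^\kappa$. Suppose that $2^\kappa<\lambda$. Since $\lambda$ is a limit cardinal, $\theta=(2^\kappa)^+$ is less than $\lambda$. As $|\X^*|\geq\dens(\X)$, we can fix $G\subseteq\X^*$ of cardinality $\theta$.

Let $\Y$ be overcomplete, and let $(\lambda_i)_{i<\kappa}$ be infinite cardinals below $\lambda$ with supremum $\lambda$. For $i<\kappa$ let $N_i$ be the union of all the sets $\Y\cap\ker(f-g)$ which have cardinality at most $\lambda_i$, where $f,g$ are distinct elements of $G$. Then $|N_i|\leq\theta\cdot\lambda_i<\lambda$, so there is $y_i\in\Y\setminus N_i$.

Since $|\R^\kappa|=2^\kappa<\theta$, there are distinct $f,g\in G$ such that $f(y_i)=g(y_i)$ for all $i<\kappa$. The set $\Y\cap\ker(f-g)$ contains $y_i$ and hence is not included in $N_i$. So its cardinality exceeds $\lambda_i$ for every $i<\kappa$. This contradicts the overcompleteness of $\Y$.
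\end{proof}

The following lemma is a linear version of a closing-off argument familiar from the study of small diagonals (cf.\ \cite{js}).

\begin{lemma}\label{dichotomy}
If $\dens(\X)>\cc$, then $\X^*$ contains a vanishing $\cc^+$-sequence or a vanishing $\omega_1$-sequence.
\end{lemma}
\begin{proof}
By recursion on $\alpha<\cc^+$ choose increasing sets $Z_\alpha\subseteq\X$ of cardinality at most $\cc$, and norm one functionals $f_\alpha$ which annihilate $Z_\alpha$. We require that for every countable $A\subseteq\alpha$, if some $x\in\X$ satisfies $f_\beta(x)=1$ for all $\beta\in A$, then $Z_\alpha$ contains such an $x$. This is possible because $\alpha$ has at most $\cc$ countable subsets and no set of cardinality $\cc$ is linearly dense.

Suppose that $(f_\alpha)_{\alpha<\cc^+}$ is not vanishing. Then for some $x\in\X$ the numbers $f_\alpha(x)$ are nonzero for $\cc^+$ many $\alpha$, and so $\cc^+$ many of them have the same nonzero value. After scaling $x$ we obtain an increasing sequence $(\alpha_\xi)_{\xi<\omega_1}$ with $f_{\alpha_\xi}(x)=1$ for all $\xi$.

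For each $\xi$ there is therefore $x_\xi\in Z_{\alpha_\xi}$ with $f_{\alpha_\eta}(x_\xi)=1$ for all $\eta<\xi$. Also $f_{\alpha_\eta}(x_\xi)=0$ for all $\eta\geq\xi$. So $(f_{\alpha_\xi})_{\xi<\omega_1}$ is a free sequence in $B_{\X^*}$.

By Proposition \ref{free} there is a sequence $(g_\xi)_{\xi<\omega_1}$ of distinct points of $B_{\X^*}$ converging to some $g$, and we may assume that all of them differ from $g$. A convergent $\omega_1$-sequence of reals is eventually constant, so $(g_\xi-g)_{\xi<\omega_1}$ is vanishing.
\end{proof}

\begin{proposition}\label{above}
If $\X$ admits an overcomplete set and $\lambda=\dens(\X)>\cc$, then $\cf(\lambda)=\omega_1$ and $\lambda<2^{\omega_1}$.
\end{proposition}
\begin{proof}
By Lemma \ref{counting} (1) we have $\cf(\lambda)\leq\cc<\lambda$. So $\lambda$ is singular and $\lambda>\cc^+$. Lemmas \ref{dichotomy} and \ref{counting} (2) show that $\cf(\lambda)$ is $\cc^+$ or $\omega_1$, and the first value has been excluded. Now apply Proposition \ref{singular}.
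\end{proof}

\begin{proposition}\label{cohen}
In the model obtained by adding $\omega_2$ Cohen reals to a model of the generalized continuum hypothesis, every Banach space $\X$ which admits an overcomplete set satisfies $\dens(\X)\leq\omega_1$ and $\dens(\X^*)\leq\cc$.
\end{proposition}
\begin{proof}
In this model $\cc=2^{\omega_1}=\omega_2$. Suppose that $\X$ admits an overcomplete set and $\lambda=\dens(\X)>\omega_1$.

We obtain a vanishing $\omega_1$-sequence as in \cite{gk}. The ball $B_{\X^*}$ is not metrizable, so by Proposition \ref{diagonal} it does not have a small diagonal. Hence there are distinct pairs $(f_\alpha,g_\alpha)\in B_{\X^*}^2$, for $\alpha<\omega_1$, with $f_\alpha\neq g_\alpha$, such that every uncountable set of them has a point of the diagonal in its closure. For $x\in\X$ and $\varepsilon>0$ the set $\{(f,g):|f(x)-g(x)|\geq\varepsilon\}$ is closed and misses the diagonal, so it contains only countably many of these pairs. Thus $(f_\alpha-g_\alpha)_{\alpha<\omega_1}$ is vanishing.

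Lemma \ref{counting} (2) gives $\cf(\lambda)=\omega_1$. So $\lambda$ is singular, and Proposition \ref{singular} yields $\lambda<2^{\omega_1}=\omega_2$, a contradiction. Therefore $\dens(\X)\leq\omega_1$, and $|\X^*|\leq\cc^{\omega_1}=\cc$.
\end{proof}

\section{Questions}

\begin{question}$ $
\begin{enumerate}
\item Does ZFC prove that every overcomplete set has cardinality at most $\cc$?
\item Is it consistent that a Banach space of density $\omega_\omega$ admits an overcomplete set?
\item Does $2^{\omega_1}>\cc$ imply that some Banach space with an overcomplete set has a dual of density greater than $\cc$?
\item Assume CH. For which compact lines $K$ of weight $\omega_1$ does $C(K)$ admit an overcomplete set?
\end{enumerate}
\end{question}

By Theorem \ref{main-size}, a counterexample to (1) would have singular cardinality of cofinality $\omega_1$, strictly between $\cc$ and $2^{\omega_1}$. An example as in (2) would require $\cc>\omega_\omega$, and by Lemma \ref{counting} its dual could not contain a vanishing $\omega_n$-sequence for any $n\geq1$. Theorem \ref{main} (1) answers (3) when $\cc=\omega_1$, but our counting of types does not apply when the continuum is larger.

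\end{document}
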